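\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\pal}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\epf}{\hfill$\square$\par\bigskip}

\title{A short proof of Dubrovin's theorem\\ on tau-functions and theta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Dubrovin's description of all formal KdV tau-functions by traces of a $2\times2$ matrix series, and of their approximation by hyperelliptic theta-functions. The proof needs no Poisson brackets, no theory of matrix resolvents and no bilinear identities. It also shows that the approximating curves can always be taken nonsingular.
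\end{abstract}

\section{Introduction}

Let $R=\CC[[\bt]]$ be the ring of formal series in $\bt=(t_0,t_1,\dots)$. Write $\pal_n=\pal/\pal t_n$, $x=t_0$ and
$$
z=k^2,\qquad \xi=\sum_{n\ge0}t_nk^{2n+1},\qquad [1/k]=\Big(\frac1k,\frac1{3k^3},\frac1{5k^5},\dots\Big).
$$
The symbol $O(1/k)$ denotes an element of $k^{-1}R[[1/k]]$, or a vector of such elements; $O(1/z)$ is used in the same way. A series $u\in R$ solves the KdV hierarchy if
\begin{equation}\label{kdv}
\pal_nL=[L_n,L],\qquad L=\pal_x^2+2u,\qquad L_n=\big(L^{n+\frac12}\big)_+,\qquad n\ge0.
\end{equation}
A \emph{wave function} of $u$ is a series $\psi=e^\xi(1+O(1/k))$ with $L\psi=z\psi$ and $\pal_n\psi=L_n\psi$ for all $n$. Following Sato, we call $\tau=e^f$, $f\in R$, a \emph{tau-function} of $u$ if $e^\xi\,\tau(\bt-[1/k])/\tau(\bt)$ is a wave function of $u$; see \cite{DJKM,BDY}. The existence of these objects is not assumed.

Everything will be built from one scalar series with constant coefficients,
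\begin{equation}\label{chi}
\chi(k)\in k+k^{-1}\CC[[1/k]].
\end{equation}
Put $H=\CC[z]+\CC[z]\,\chi$, and let $H[[\bt]]\subset\CC((1/k))[[\bt]]$ be the space of series in $\bt$ with coefficients in $H$.

\begin{lemma}\label{lemwave}
There is a unique column
$$
\Phi=\binom{\varphi}{\tilde\varphi}=\binom1k+O(1/k)
$$
such that both entries of $e^\xi\Phi$ lie in $H[[\bt]]$. The series $\psi=e^\xi\varphi$ is a wave function of a solution $u\in R$ of \eqref{kdv}. Every solution in $R$ arises from some $\chi$.
\end{lemma}

Introduce the operators
$$
\nabla(y)=\sum_{n\ge0}\frac{\pal_n}{y^{n+1}},\qquad \delta=\pal_k-\nabla(z).
$$

\begin{lemma}\label{lemtau}
For $f\in R$, the series $e^f$ is a tau-function of $u$ if and only if $\delta\log\varphi-\nabla(z)f$ does not depend on $\bt$. In this case $u=\pal_x^2f$.
\end{lemma}

Separating even and odd powers of $k$, we can write uniquely $\Phi=G(z)\binom1k$, where the matrix $G(z)$ has the form ${\bf 1}+O(1/z)$. Put
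$$
M(z)=G(z)\begin{pmatrix}0&1\\ z&0\end{pmatrix}G(z)^{-1},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
Thus $M$ is the matrix of multiplication by $k$ in the basis $\varphi,\tilde\varphi$. From the definition,
\begin{equation}\label{mprop}
M\Phi=k\Phi,\qquad \tr M=0,\qquad M^2=z,\qquad M=zE+O(1).
\end{equation}

\begin{lemma}\label{lemkey}
We have
\begin{equation}\label{flow}
\nabla(y)G(z)=A(y,z)\,G(z),\qquad A(y,z)=\frac{M(y)-M(z)}{y-z}-E,
\end{equation}
\begin{equation}\label{two}
\nabla(y)\,\delta\log\varphi=\frac{\tr M(y)M(z)-y-z}{(y-z)^2}\in\frac1{yz}R[[1/y,1/z]].
\end{equation}
\end{lemma}

We now turn to the statement of \cite{D}. Take arbitrary complex numbers $a_i,b_i,c_i$, $i\ge1$, and set
\begin{equation}\label{w}
W(z)=\begin{pmatrix}0&1\\ z+c_1&0\end{pmatrix}+\sum_{i\ge1}\begin{pmatrix}a_i&b_i\\ c_{i+1}&-a_i\end{pmatrix}\frac1{z^i},
\qquad M^0(z)=\frac{W(z)}{\sqrt{-\det W(z)/z}},
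\end{equation}
where the square root is $1+O(1/z)$. For $N\ge2$, with the convention $s_{N+1}=s_1$, let
\begin{equation}\label{trace}
\sum_{n_1,\dots,n_N\ge0}\frac{F_{n_1\dots n_N}}{z_1^{n_1+1}\cdots z_N^{n_N+1}}
=-\frac1N\sum_{s\in S_N}\frac{\tr M^0(z_{s_1})\cdots M^0(z_{s_N})}{\prod_{i=1}^N(z_{s_i}-z_{s_{i+1}})}
-\delta_{N,2}\frac{z_1+z_2}{(z_1-z_2)^2}.
\end{equation}
The proof will show that the right side is a series of the indicated form. Put
$$
F(\bt)=\sum_{N\ge2}\frac1{N!}\sum_{n_1,\dots,n_N\ge0}F_{n_1\dots n_N}\,t_{n_1}\cdots t_{n_N}.
$$

\begin{theorem}[Dubrovin \cite{D}]\label{main}
For every $W$ of the form \eqref{w}, the series $u=\pal_x^2F$ solves the KdV hierarchy. Its tau-functions are exactly the series $\exp(F+\alpha+\sum\beta_nt_n)$ with constant $\alpha,\beta_n$. Every solution $u\in R$ is obtained from some $W$.
\end{theorem}

For $f\in R$, denote by $[f]_m$ the sum of its terms of weight at most $m$, where $t_n$ has weight $2n+1$. Let $C$ be a nonsingular curve $w^2=Q(z)$, with $Q$ monic of degree $2g+1$. At its infinite point $P_\infty$ we use the local parameter $1/k$, with $w\sim k^{2g+1}$. Choose a canonical basis of cycles $\mathfrak a_j,\mathfrak b_j$. Let $\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic differentials with $\oint_{\mathfrak a_j}\omega_i=2\pi\sqrt{-1}\,\delta_{ij}$, and let $B_{ij}=\oint_{\mathfrak b_j}\omega_i$. Define $\theta$, the vectors $\bV^{(n)}\in\CC^g$ and $\bv(\bt)$ by
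$$
\theta(\bu)=\sum_{{\bf n}\in\mathbb Z^g}e^{\frac12\langle{\bf n},B{\bf n}\rangle+\langle{\bf n},\bu\rangle},\qquad
\omega=\sum_{n\ge0}\bV^{(n)}\frac{dk}{k^{2n+2}},\qquad \bv(\bt)=\sum_{n\ge0}t_n\bV^{(n)}.
$$

\begin{cor}\label{approx}
Let $\tau$ be a tau-function of any solution $u\in R$, let $m\ge2$ and $g=\lfloor m/2\rfloor$. There are a nonsingular curve $C$ of genus $g$ as above and a point $\bu_0$ with $\theta(\bu_0)\neq0$ such that
$$
\big[\log\tau(\bt)\big]_m-\big[\log\theta(\bv(\bt)-\bu_0)\big]_m
$$
is a polynomial of degree at most two in $\bt$.
\end{cor}

For $m=1$ the same holds trivially, with $g=0$ and $\theta=1$. The version in \cite{D} allows singular curves and generalized theta-functions, so the Corollary is slightly stronger.

\begin{remark}\rm
The proof in \cite{D} puts an $r$-matrix Poisson bracket on the coefficients of $W$, constructs commuting Hamiltonian flows, and recognizes the evolved series as a matrix resolvent. It then quotes the trace formula of Bertola, Dubrovin and Yang \cite{BDY}, which is derived there from the bilinear identities. Dubrovin, Yang and Zagier \cite{DYZ} gave a more direct proof of that formula. They work with the resolvent over the ring of differential polynomials and define $\tau$ by its second logarithmic derivatives. The recent extension \cite{Z} to the Gelfand--Dickey hierarchies follows the route of \cite{D}; see also \cite{QS} for approximation of jets of initial data.

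In our proof one triangular linear system replaces the bracket, the flows and their commutativity, the resolvent recursion, and the existence theorem for $\tau$. The link with Sato's definition comes from setting $y=z$ in \eqref{flow}. The Theorem uses only the algebra of pseudodifferential operators needed to state \eqref{kdv}. The Corollary also uses two classical results of Riemann.
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed, although we prove them. Lemma~\ref{lemwave} is the Grassmannian construction of Sato and Segal--Wilson \cite{S,SW}, with Krichever's uniqueness argument \cite{K}. The operator $\delta$ and its use in Lemma~\ref{lemtau} go back to \cite{DJKM}. Formula \eqref{one} below is a form of the one-point formula of \cite{BDY}, which is of Jimbo--Miwa--Ueno type; cf.\ \cite{JMU,CW}. The passage from $N$ to $N+1$ points is the usual induction of the resolvent method \cite{BDY,DYZ}; cf.\ \cite{BE}. Lemma~\ref{lemtheta} is classical finite-gap theory \cite{IM,K,M}, and the idea of truncating $W$ is from \cite{D}. What we add is the direct route from $\chi$ to $F$, the derivation of \eqref{one} from \eqref{flow}, and the choice of a nonsingular truncation.
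\end{remark}

\section{Proofs}

For a Laurent series, $[\,\cdot\,]_+$ is its polynomial part and $[\,\cdot\,]_-$ is the rest.

\medskip\noindent
{\it Proof} of Lemma \ref{lemwave}. The series $z^j$ and $z^j\chi$, $j\ge0$, have leading terms $k^{2j}$ and $k^{2j+1}$. So $h\mapsto[h]_+$ is a bijection $H\to\CC[k]$. For $h=\sum h_\alpha\bt^\alpha\in H[[\bt]]$, the coefficient of $\bt^\alpha$ in $[e^{-\xi}h]_+$ is $[h_\alpha]_+$ plus terms involving only those $h_\beta$ for which $\bt^\beta$ properly divides $\bt^\alpha$. Hence $h\mapsto[e^{-\xi}h]_+$ is a bijection $H[[\bt]]\to\CC[k][[\bt]]$. The preimages of $1$ and $k$ give $e^\xi\Phi$, and $\Phi|_{\bt=0}=\binom1\chi$. Injectivity says that
\begin{equation}\label{uniq}
\text{an element of $H[[\bt]]$ of the form $e^\xi\,O(1/k)$ is zero.}
\end{equation}
Note that $H[[\bt]]$ is preserved by all $\pal_n$ and by multiplication by $R[z]$.

Pseudodifferential operators over $R$ act on $e^\xi R((1/k))$ through $\pal_x^je^\xi=k^je^\xi$, and this module is freely generated by $e^\xi$. Write $\psi=Se^\xi$ with $S=1+\varphi_1\pal_x^{-1}+\cdots$. Since $S$ is invertible, only the zero operator kills $\psi$. Put $L=S\pal_x^2S^{-1}=\pal_x^2+2u+L_-$, where $L_-$ has negative order. Then $L^{j/2}\psi=k^j\psi$, and so
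$$
z\psi-L_+\psi=L_-\psi,\qquad \pal_n\psi-L_n\psi=e^\xi\,\pal_n\varphi+\big(L^{n+\frac12}\big)_-\psi .
$$
The left sides lie in $H[[\bt]]$ and the right sides are $e^\xi\,O(1/k)$, so all of them vanish. Thus $L=\pal_x^2+2u$, $L\psi=z\psi$ and $\pal_n\psi=L_n\psi$. Applying $\pal_n$ to $L\psi=z\psi$ gives $(\pal_nL-[L_n,L])\psi=0$, which is \eqref{kdv}.

For any solution $u$, the Riccati equation $\pal_xr+r^2+2u=k^2$ has exactly one solution of the form $r=k+\sum_{j\ge1}r_jk^{-j}$, namely
\begin{equation}\label{ric}
r_1=-u,\qquad 2r_{j+1}=-\pal_xr_j-\sum_{i=1}^{j-1}r_ir_{j-i}.
\end{equation}
Here $r_{j+1}$ is a nonzero multiple of $\pal_x^ju$ plus a polynomial in lower derivatives. Therefore $r|_{\bt=0}$ determines all $\pal_x^ju(0)$, and then \eqref{kdv} determines all Taylor coefficients of $u$.

For the solution constructed from $\chi$ we have $r=\psi_x/\psi$. At $\bt=0$ we have $\psi=1$, and $\psi_x$ is an element of $H$ of the form $k+O(1/k)$. Hence $r|_{\bt=0}=\chi$. So any solution $u$ is recovered by taking its own $r|_{\bt=0}$ for $\chi$. \epf

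\noindent
{\it Proof} of Lemma \ref{lemtau}. Every wave function $\psi$ of $u$ satisfies $\psi_x/\psi=r$. Therefore $\pal_n\psi/\psi=L_n\psi/\psi$ is the same for all of them. So the wave functions of $u$ are exactly the products of $e^\xi\varphi$ with series $1+O(1/k)$ independent of $\bt$. Consequently $e^f$ is a tau-function if and only if
$$
\rho=\log\varphi-f(\bt-[1/k])+f(\bt)=O(1/k)
$$
is independent of $\bt$. The operator $\delta$ commutes with all $\pal_n$. It is injective on series $O(1/k)$, because it turns a leading term $\rho_jk^{-j}$ into the leading term $-j\rho_jk^{-j-1}$. So $\rho$ is independent of $\bt$ if and only if $\delta\rho$ is. By the chain rule $\delta$ kills $f(\bt-[1/k])$, whence $\delta\rho=\delta\log\varphi-\nabla(z)f$. Finally, the coefficient of $1/k$ in $\pal_x\rho$ is $r_1+\pal_x^2f=\pal_x^2f-u$. \epf

\noindent
{\it Proof} of Lemma \ref{lemkey}. Since $z^nM\Phi=k^{2n+1}\Phi$, we have
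$$
\big(\pal_n-[z^nM]_+\big)\,e^\xi\Phi=e^\xi\big(\pal_n\Phi+[z^nM]_-\Phi\big).
$$
Both sides vanish by \eqref{uniq}. Separating even and odd powers of $k$ gives $\pal_nG=-[z^nM]_-G$. Now \eqref{flow} follows from $M=zE+O(1)$ and the geometric sum
$$
-\sum_{n\ge0}\frac{[z^{n-j}]_-}{y^{n+1}}=\frac{y^{-j}-z^{-j}}{y-z},\qquad j\ge0.
$$
In particular the entries of $A$ lie in $(yz)^{-1}R[[1/y,1/z]]$.

Introduce the row $\Phi^*=(k,\,1)\,G^{-1}$. The definition of $M$ and \eqref{flow} give
\begin{equation}\label{dual}
\Phi\Phi^*=M+k,\qquad \nabla(y)\Phi=A\Phi,\qquad \nabla(y)\Phi^*=-\Phi^*A.
\end{equation}
Set $y=z$ in the second equation, and differentiate $M\Phi=k\Phi$ in $k$. With $M'=\pal_zM$ we obtain
$$
\nabla(z)\Phi=(M'-E)\Phi,\qquad 2kM'\Phi=\Phi+(k-M)\,\pal_k\Phi.
$$
Together these give
$$
2k\,(\delta-E)\Phi=(M+k)\,\pal_k\Phi-\Phi=(\Phi^*\pal_k\Phi-1)\,\Phi .
$$
The first row of $E$ is zero, so the first entry of this equation reads
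\begin{equation}\label{one}
2k\,\delta\log\varphi=\Phi^*\pal_k\Phi-1.
\end{equation}
Apply $\nabla(y)$ and divide by $2k$. By \eqref{dual} and $\tr A=0$,
$$
\nabla(y)\,\delta\log\varphi=\Phi^*(\pal_zA)\Phi=\tr\big(M(z)\,\pal_zA\big)
=\frac{\tr M(y)M(z)-2z}{(y-z)^2}-\frac1{y-z}.
$$
In the last step we used $\tr M^2=2z$ and its derivative $\tr MM'=1$. This is \eqref{two}; the expression $\tr(M\,\pal_zA)$ shows that the series has the stated form. \epf

\noindent
{\it Proof} of Theorem \ref{main}. The matrix $M^0$ has trace $0$ and determinant $-z$. So it has the eigenvalue $k$, with eigenvector $\binom1\chi$, where
\begin{equation}\label{chiw}
\chi=\frac{k-M^0_{11}}{M^0_{12}}
\end{equation}
is of the form \eqref{chi}. Every series \eqref{chi} occurs in this way. Indeed, the matrix
\begin{equation}\label{wchi}
W=\begin{pmatrix}-p&1\\ -\chi(k)\chi(-k)&p\end{pmatrix},\qquad p=\frac{\chi(k)+\chi(-k)}2,
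\end{equation}
has the form \eqref{w}, and $\binom1\chi$ is its eigenvector with eigenvalue $\chi-p=k(1+O(1/z))$.

Apply the lemmas to the series \eqref{chiw}. The matrix $M|_{\bt=0}-M^0$ kills $\binom1\chi$, and $1,\chi$ are linearly independent over $\CC((1/z))$. Hence $M|_{\bt=0}=M^0$.

Let $\Omega_N(z_1,\dots,z_N)$ be the right side of \eqref{trace} with $M$ in place of $M^0$, regarded as an element of the fraction field of $R[[1/z_1,\dots,1/z_N]]$. It is symmetric in its arguments, and $\frac1N\sum_{s}$ is a sum over cyclic orders. We claim that
\begin{equation}\label{step}
\nabla(y)\,\Omega_N(z_1,\dots,z_N)=\Omega_{N+1}(z_1,\dots,z_N,y).
\end{equation}
By \eqref{flow},
$$
\nabla(y)M(z_i)=\frac{[M(y),M(z_i)]}{y-z_i}-[E,M(z_i)].
$$
When we differentiate a trace, the terms with $E$ cancel. The other terms insert $M(y)$ between two cyclically consecutive factors $M(z_i)M(z_j)$, with the coefficient
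$$
\frac1{y-z_j}-\frac1{y-z_i}=\frac{z_i-z_j}{(z_i-y)(y-z_j)}.
$$
This replaces the factor $z_i-z_j$ of the denominator by $(z_i-y)(y-z_j)$. Each cyclic order on $z_1,\dots,z_N,y$ arises from exactly one such insertion, and \eqref{step} follows.

By \eqref{two} and \eqref{step}, $\Omega_N=\nabla(z_3)\cdots\nabla(z_N)\,\Omega_2$ is a series of the form required in \eqref{trace}. At $\bt=0$ these equalities say that $\Omega_2(z,y)$ and $\nabla(y)\nabla(z)F$ have the same Taylor coefficients. Hence, by \eqref{two},
$$
\nabla(y)\big(\delta\log\varphi-\nabla(z)F\big)=0.
$$
By Lemma \ref{lemtau}, $e^F$ is a tau-function of the solution $u$, and $u=\pal_x^2F$. By the same lemma, $e^f$ is a tau-function of $u$ exactly when all $\pal_n(f-F)$ are constant. Since every $\chi$ occurs, so does every solution, by Lemma \ref{lemwave}. \epf

For the Corollary we need two standard facts about the curve $C$; see \cite{D81,M}. Put $\cA(P)=\int_{P_\infty}^P\omega$.

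\smallskip
(a) \emph{Riemann's theorem.} Let $D$ be an effective divisor of degree $g$ such that every meromorphic function with poles bounded by $D$ is constant. Then $D$ is the divisor of zeros of $\theta(\cA(P)-\bu_0)$ for some $\bu_0\in\CC^g$.

\smallskip
(b) \emph{The bilinear relation for periods.} There is an abelian integral $I_n$ with zero $\mathfrak a$-periods, regular outside $P_\infty$ and equal to $k^{2n+1}+O(1/k)$ near $P_\infty$. Its vector of $\mathfrak b$-periods is $\bV^{(n)}$.

\begin{lemma}\label{lemtheta}
Suppose that $z^gW=\left(\begin{smallmatrix}a&b\\ c&-a\end{smallmatrix}\right)$ is a polynomial in $z$, $g\ge1$, and that each of $b$ and $Q=a^2+bc$ has simple roots. Then for the curve $w^2=Q(z)$ there is a point $\bu_0$ with $\theta(\bu_0)\ne0$ such that $F-\log\theta(\bv(\bt)-\bu_0)$ has no terms of degree greater than two.
\end{lemma}

\noindent
{\it Proof}. Here \eqref{chiw} gives $\chi=(w-a)/b$. Let $\zeta_1,\dots,\zeta_g$ be the roots of $b$. The divisor of zeros of $b$ on $C$ is $D+\bar D$, where $D=\sum(\zeta_j,-a(\zeta_j))$ and $\bar D=\sum(\zeta_j,a(\zeta_j))$.

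Let $h$ be a meromorphic function on $C$ whose poles outside $P_\infty$ are bounded by $D$. Then $bh$ is regular on the affine curve, so $bh=h_0(z)+h_1(z)(w-a)$ with polynomials $h_0,h_1$. It vanishes at the points of $\bar D$, so $b$ divides $h_0$. Hence the expansion of $h$ at $P_\infty$ lies in $H$. If $h$ is also regular at $P_\infty$, it is therefore constant. Thus (a) applies to $D$, and $\theta(\bu_0)=\theta(-\bu_0)\ne0$ because $P_\infty\notin D$.

Consider the Baker--Akhiezer function
$$
\hat\psi=\exp\Big(\sum_nt_nI_n(P)\Big)\,
\frac{\theta(\cA(P)+\bv(\bt)-\bu_0)\;\theta(\bu_0)}{\theta(\cA(P)-\bu_0)\;\theta(\bv(\bt)-\bu_0)}.
$$
It does not change along $\mathfrak a_j$. Along $\mathfrak b_j$ the exponential is multiplied by $e^{v_j(\bt)}$, by (b), and the fraction by $e^{-v_j(\bt)}$, by the quasi-periodicity of $\theta$. So the Taylor coefficients of $\hat\psi$ in $\bt$ are functions $h$ as above, and $\hat\psi\in H[[\bt]]$.

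Near $P_\infty$ we have $\cA(P)+\bv(\bt)=\bv(\bt-[1/k])$. With $f=\log\theta(\bv(\bt)-\bu_0)$ this gives
$$
\log\big(e^{-\xi}\hat\psi\big)=f(\bt-[1/k])-f(\bt)+\ell,
$$
where $\ell=O(1/k)$ has degree at most one in $\bt$. By \eqref{uniq}, $\hat\psi=e^\xi\varphi$. Therefore $\delta\log\varphi=\nabla(z)f+\delta\ell$. The left side differs from $\nabla(z)F$ by a series independent of $\bt$. So $\nabla(z)(F-f)$ has degree at most one in $\bt$. \epf

\noindent
{\it Proof} of Corollary \ref{approx}. By the Theorem we may replace $\log\tau$ by the series $F$ of some $W$. Give $a_i$ the weight $2i+1$, and $b_i,c_i$ the weight $2i$. Expanding \eqref{trace} in the region $|z_1|\gg\dots\gg|z_N|$ shows that $F_{n_1\dots n_N}$ is a polynomial in these variables. If we multiply each variable by $\lambda^{\rm weight}$ and $z$ by $\lambda^2$, then $M^0$ becomes $\lambda\,TM^0T^{-1}$ with $T=\operatorname{diag}(1,\lambda)$, and \eqref{trace} is multiplied by $\lambda^{-N}$. So $F_{n_1\dots n_N}$ is homogeneous of weight $\sum(2n_i+1)$. As $m\le2g+1$, the truncation $[F]_m$ does not involve $a_i,b_i,c_i$ with $i>g$.

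Multiplying $W$ by a scalar series $1+O(1/z)$ preserves the form \eqref{w} and does not change $M^0$. So we may assume that $W_{12}=1-z^{-g}$. Write
$$
[z^gW]_+=\begin{pmatrix}a&b\\ c&-a\end{pmatrix},\qquad b=z^g-1,\qquad
W_\varepsilon=z^{-g}\begin{pmatrix}a&b\\ c+\varepsilon&-a\end{pmatrix},\qquad\varepsilon\in\CC.
$$
The coefficients of $W$ and $W_\varepsilon$ with $i\le g$ agree, so both give the same $[F]_m$.

Let $\zeta$ be a multiple root of $Q=a^2+b(c+\varepsilon)$. If $b(\zeta)\ne0$, then $-\varepsilon$ is a critical value of the nonconstant rational function $c+a^2/b$. If $b(\zeta)=0$, then $a(\zeta)=0$ and $0=Q'(\zeta)=b'(\zeta)(c(\zeta)+\varepsilon)$, so $\varepsilon=-c(\zeta)$. Thus $Q$ has simple roots for all but finitely many $\varepsilon$. For such $\varepsilon$, apply Lemma \ref{lemtheta} to $W_\varepsilon$. \epf

\section{Examples}

\subsection{The zero solution}

For $u=0$ we have $\chi=k$, $W=\left(\begin{smallmatrix}0&1\\ z&0\end{smallmatrix}\right)$ and $F=0$. Truncation without rescaling leads to the curve $w^2=z^g(z^{g+1}+\varepsilon)$, which is singular for every $\varepsilon$ once $g\ge2$. The proof above leads instead to
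$$
w^2=(z^g-1)(z^{g+1}-z+\varepsilon),
$$
which is nonsingular for generic $\varepsilon$. The divisor $D$ consists of the $g$ branch points over $z^g=1$.

\subsection{A curve of genus three for the Witten--Kontsevich tau-function}

This tau-function belongs to the solution with $u(x,0,0,\dots)=x$. The recursion \eqref{ric} gives
$$
\chi=k+\frac1{2k^2}-\frac5{8k^5}+O(k^{-8}).
$$
Take $m=7$ and $g=3$. Multiplying \eqref{wchi} by $z^3-1$ and keeping the polynomial part, we find $a=-\frac12z^2$, $b=z^3-1$ and $c=z^4-\frac52z$. The value $\varepsilon=0$ is admissible, and
$$
C:\quad w^2=z\,(z^3-2)\Big(z^3-\frac54\Big),\qquad D=\sum_{\zeta^3=1}\Big(\zeta,\frac{\zeta^2}2\Big).
$$
The nonzero coefficients $a_1,b_3,c_3$ have weights divisible by $3$. So the only monomials of degree at least three that can occur in $[F]_7$ are $t_0^3$, $t_0^6$ and $t_0^3t_1$. Their coefficients can be read off from the solution $u=x/(1-3t_1)$ of $\pal_1u=3uu_x+\frac14u_{xxx}$. Hence, for this curve,
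$$
\big[\log\theta(\bv(\bt)-\bu_0)\big]_7=\frac{t_0^3}6+\frac{t_0^3t_1}2+\text{terms of degree at most two}.
$$

\end{document}
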